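# Martin compactifications and resolvents of products of hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzeo and Vasy studied the resolvent and the Martin compactification of a product of two asymptotically hyperbolic manifolds. We determine the Martin compactification exactly for any number of such factors, with no spectral hypothesis, up to and including the bottom of the spectrum. In particular we settle the injectivity question they left open. The main tool is a space-time ratio limit theorem valid on every Gromov hyperbolic manifold of bounded geometry, which also gives a structure theorem for products of such manifolds. We further extend their resolvent expansion to any number of factors, allowing threshold resonances.

## 1. Introduction

### Setting

A *hyperbolic factor* is a complete, connected, noncompact, Gromov hyperbolic Riemannian manifold $M$ of dimension at least 2 and of bounded geometry. Bounded geometry means positive injectivity radius and curvature bounded with all derivatives.

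Let $\Delta\ge0$ be the Laplacian, $b=\inf\operatorname{spec}\Delta$, $p_t$ the heat kernel, $o$ a base point, and $\overline M=M\cup\partial M$ the Gromov compactification. Put $G_\lambda=\int_0^\infty e^{\lambda t}p_t\,dt$. The *Martin boundary* of a manifold at $\lambda$ is the set of locally uniform limits of $G_\lambda(\cdot,w)/G_\lambda(o,w)$ as $w$ leaves all compact sets. For a hyperbolic factor and $\lambda<b$, Ancona [A] identified it with $\partial M$. We write $K_\lambda(\cdot,\xi)$ for the limit at $\xi\in\partial M$.

We call $M$ *critical* if $G_b\equiv\infty$, and *subcritical* otherwise. A critical manifold has a unique positive solution $\phi$ of $\Delta\phi=b\phi$ with $\phi(o)=1$ [S].

We call $M^{k+1}$ *asymptotically hyperbolic* (AH) if it is the interior of a compact manifold with boundary and $g=\bar g/x^2$. Here $\bar g$ is a metric smooth up to the boundary, $x$ is a boundary defining function, and $|dx|_{\bar g}=1$ at $x=0$. Such an $M$ is a hyperbolic factor, and $\overline M$ is the given compact manifold. We normalize $x\le 1/e$ and put
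$$r=-\log x=d(o,\cdot)+O(1),\quad \kappa=\sqrt{k^2/4-b},\quad \mathcal L=\Delta-k^2/4,\quad R(\sigma)=(\mathcal L+\sigma^2)^{-1}.$$
An AH manifold is subcritical exactly when it has no $L^2$ eigenvalue and no *threshold resonance*, meaning a pole of $R(\sigma)$ at $0$ (see §7).

Throughout, $X=M_1\times\dots\times M_N$ with $N\ge2$, $\overline X=\prod\overline M_j$ and $b_X=\sum b_j$.

### Previous results

The *minimal* Martin boundary of a product is understood through Molchanov [Mo] and Freire [F]. The *full* compactification is known for products of two hyperbolic spaces (Giulini–Woess [GW]), products of two homogeneous trees (Picardello–Woess [PW]), and symmetric spaces (Guivarc'h–Ji–Taylor [GJT]).

For hyperbolic factors without symmetry, the best results I know are those of Mazzeo and Vasy [MV] for two AH factors.

* They expand $(\Delta-\mu+i0)^{-1}f$ for $\mu>(k_1^2+k_2^2)/4$ on a blow-up $\widetilde X$ of $\overline X$, assuming no threshold resonance.
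* For $\mu<b_X$ they map $\widetilde X$ continuously onto the Martin compactification and describe the collapse caused by eigenvalues. Without eigenvalues they prove injectivity on the front face and leave injectivity on the side faces open.

Lalley [L] found the space-time Martin boundary for nearest-neighbour walks on free groups. Dor-On, Gekhtman and Prudnikov [DGP] recently identified its minimal part for general groups. Ledrappier and Lim [LL] found the asymptotics of $p_t(z,w)$, for fixed $z,w$, on universal covers of closed negatively curved manifolds.

### New results

On a hyperbolic factor put
$$u_{t,w}=\frac{p_t(\cdot,w)}{p_t(o,w)},\qquad \ell(t,w)=-\partial_t\log p_t(o,w).$$
Call a sequence $(t_n,w_n)$ *admissible* if $t_n\to\infty$ and $d(o,w_n)=O(t_n)$. Convergence of functions is always locally uniform.

**Theorem A.** *Let $(t_n,w_n)$ be admissible on a hyperbolic factor.*

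1. *The numbers $\ell(t_n,w_n)$ are bounded and their limit points are at most $b$. They tend to $b$ if $d(o,w_n)=o(t_n)$.*
2. *The functions $u_{t_n,w_n}$ form a precompact sequence with positive limits. If $\ell(t_n,w_n)\to\lambda$, then $(\Delta-\lambda)u_{t_n,w_n}\to0$.*
3. *If $\ell(t_n,w_n)\to\lambda<b$ and $w_n\to\xi\in\overline M$, then $\xi\in\partial M$ and $u_{t_n,w_n}\to K_\lambda(\cdot,\xi)$.*

Now fix $\mu\le b_X$ such that the Green function $G_\mu$ of $X$ is finite. This holds for all $\mu<b_X$, and for $\mu=b_X$ if some factor is subcritical. Define the compact space
$$\mathcal D_\mu=\Big\{(\lambda,\xi)\in\mathbb R^N\times(\overline X\setminus X):\ \lambda_j\le b_j,\ \sum\lambda_j=\mu,\ \ \xi_j\in\partial M_j\text{ if }\lambda_j<b_j\Big\}.$$
If $\mu<b_X$ and $w\ne o$, choose a maximum point $t(w)$ of $e^{\mu t}\prod_jp^j_t(o_j,w_j)$ and put $\lambda_j(w)=\ell_j(t(w),w_j)$. If $\mu=b_X$, put $\lambda_j(w)=b_j$. In both cases $\sum\lambda_j(w)=\mu$. We write $w_n\to(\lambda,\xi)$ if $w_n\to\xi$ in $\overline X$ and $\lambda(w_n)\to\lambda$.

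**Theorem B.** *Let the $M_j$ be arbitrary hyperbolic factors. Every sequence leaving all compact subsets of $X$ has a subsequence converging to a point of $\mathcal D_\mu$, and every point of $\mathcal D_\mu$ is such a limit. Suppose $w_n\to(\lambda,\xi)$, and let $I=\{j:\lambda_j<b_j\}$. Then every limit of $G_\mu(z,w_n)/G_\mu(o,w_n)$ has the form*
$$\prod_{j\in I}K_{\lambda_j}(z_j,\xi_j)\cdot H\big((z_j)_{j\notin I}\big),\qquad \Delta_jH=b_jH\quad(j\notin I).$$

On a subcritical AH manifold we define in §7 positive solutions $s_\xi$ of $\Delta s=bs$, for $\xi\in\overline M$. At interior points $\xi$ they are the normalized spherical functions of [MV].

**Theorem C.** *Suppose each hyperbolic factor is AH or critical. If $w_n\to(\lambda,\xi)$, then $G_\mu(\cdot,w_n)/G_\mu(o,w_n)\to h_1\otimes\dots\otimes h_N$, where*
$$h_j=\begin{cases}K_{\lambda_j}(\cdot,\xi_j)&\lambda_j<b_j,\\ s_{\xi_j}&\lambda_j=b_j,\ M_j\text{ subcritical},\\ \phi_j&\lambda_j=b_j,\ M_j\text{ critical}.\end{cases}$$
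*The Martin boundary is homeomorphic to the quotient of $\mathcal D_\mu$ that forgets $\xi_j$ in the third case. There are no other identifications.*

For AH factors put $r=(r_1,\dots,r_N)$. Let $\widetilde X$ be the closure of the graph of $r/|r|$ in $\overline X\times S^{N-1}$. For $N=2$ this is the space of [MV].

**Corollary.** *Let all factors be AH.*

1. *For $\mu<b_X$, the identity of $X$ extends to a continuous map from $\widetilde X$ onto the Martin compactification. It is a homeomorphism if and only if every factor is subcritical. If every factor is critical, the Martin boundary is the join $\partial M_1*\dots*\partial M_N$.*
2. *For $\mu=b_X$, the Martin boundary is $\overline X\setminus X$ if every factor is subcritical. Otherwise it is the product of the $\overline M_j$ over the subcritical factors.*

Thus the side faces in [MV] never collapse when the factors are subcritical, while a threshold resonance alone collapses them. This happens for convex cocompact quotients of $\mathbb H^{k+1}$ with critical exponent $k/2$, which are critical but have no eigenvalues [S].

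For the last result let all factors be AH, and fix real orthonormal bases of their $L^2$ eigenfunctions. A *channel* $\alpha$ consists of a set $I\subset\{1,\dots,N\}$ and a basis eigenfunction on each $M_j$, $j\notin I$. Let $\phi_\alpha$ be the product of these eigenfunctions. Let $e_\alpha$ be the sum of their eigenvalues and $\sum_{j\in I}k_j^2/4$. Put
$$x_I^{k/2}=\prod_{j\in I}x_j^{k_j/2},\qquad \mathcal B_j(\sigma)=\sigma\,x_j^{-k_j/2-\sigma}R_j(\sigma).$$

Let $\dot C^\infty$ denote the smooth functions vanishing to infinite order at the boundary. Let $\mathcal S(X)$ consist of the functions $v\prod_jx_j^{k_j/2}$ such that $v$ is $O(|r|^{-\infty})$, together with all its iterated derivatives by smooth vector fields on the $\overline M_j$ tangent to $\partial M_j$.

**Theorem D.** *Let $f\in\dot C^\infty(\overline X)$, and let $\mu\in\mathbb R$ differ from the finitely many $e_\alpha$. Put $\nu_\alpha=\sqrt{\mu-e_\alpha}$. Then, modulo $\mathcal S(X)$,*
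$$(\Delta-\mu+i0)^{-1}f=\sum_{\alpha:\ I\ne\emptyset,\ e_\alpha<\mu}\phi_\alpha\,x_I^{k/2}\,\frac{e^{-i\nu_\alpha|r_I|}}{|r_I|^{(|I|-1)/2}}\,\mathcal A_\alpha\Big(\frac1{|r_I|},\frac{r_I}{|r_I|},w_I\Big),$$
*with $\mathcal A_\alpha$ smooth on $[0,1]\times S^{|I|-1}\times\prod_{j\in I}\overline M_j$. If $f_\alpha$ is the integral of $f\phi_\alpha$ over the factors outside $I$, then*
$$\mathcal A_\alpha(0,\theta,\cdot)=\frac1{i\nu_\alpha}\Big(\frac{2i\nu_\alpha}{\pi}\Big)^{(|I|-1)/2}\Big(\bigotimes_{j\in I}\mathcal B_j(i\nu_\alpha\theta_j)\Big)f_\alpha .$$

I do not identify the function $H$ of Theorem B for subcritical factors that are not AH.

Passing from space-time limits on the factors to the product follows the strategy of [Mo, GW, PW]. The contour deformations in §§7–8 are in the spirit of [MV]. Sections 3–5 replace the explicit kernel asymptotics on which [GW, PW, MV] rely.

## 2. Standard facts

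On a manifold of bounded geometry and dimension $m$, the Li–Yau inequality [LY] gives $A>0$ such that, for $t\ge1$ and $s>0$,
$$\partial_t\log p_t(y,z)\ge\tfrac12|\nabla_y\log p_t(y,z)|^2-A,\tag{1}$$
$$p_t(y,z)\le p_{t+s}(y',z)\,e^{As+d(y,y')^2/2s}.\tag{2}$$
With $d=d(y,z)$ we also have
$$p_t(y,z)\le C\min(t,1)^{-m/2}e^{-bt-d^2/5t}\ \ (t>0),\qquad p_t(y,z)\ge c\,e^{-At-d^2/t}\ \ (t\ge2).\tag{3}$$
The upper bound is in [G, Ch. 15]. The lower bound follows from (2) and $p_1(z,z)\ge c$. Moreover $t^{-1}\log p_t(o,o)\to-b$ [G, Ch. 10].

For $\lambda<b$ put $g_\lambda=\int_1^\infty e^{\lambda t}p_t\,dt$. The spectral theorem gives $g_\lambda(\cdot,o)\in L^2$. By (2) and (3), locally uniformly in $\lambda$,
$$e^{-C(1+d)}\le g_\lambda\le C,\qquad e^{\lambda t}p_t\le Cg_\lambda\ \ (t\ge1),\qquad g_\lambda\asymp G_\lambda\ \ (d\ge1).\tag{4}$$
Also, moving either point a bounded distance changes $g_\lambda$ by a bounded factor. For $\lambda<\lambda'<b$,
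$$g_\lambda\le Ce^{-cd}g_{\lambda'}.\tag{5}$$
Indeed, for small $\varepsilon$ the times $t\le\varepsilon d$ contribute at most $Ce^{-d/5\varepsilon}\le C'e^{-d}g_{\lambda'}$. The other times contribute at most $e^{-(\lambda'-\lambda)\varepsilon d}g_{\lambda'}$.

Now let $M$ be a hyperbolic factor, and write $(z|w)_y$ for the Gromov product. We use Ancona's theorem [A]; see [KL] for the uniformity of the constants. For $\lambda<b$ it gives the following.

* The $K_\lambda(\cdot,\xi)$ are distinct, and every positive solution of $\Delta h=\lambda h$ is an integral of them against a finite positive measure on $\partial M$.
* For each $D$, locally uniformly in $\lambda$,
$$g_\lambda(z,w)\asymp g_\lambda(z,y)g_\lambda(y,w)\qquad\text{if }(z|w)_y\le D.\tag{6}$$

The usual form of (6), for $G_\lambda$ and separated points on a geodesic, is equivalent to this one by the remarks above.

The product $(z|w)_o$ is bounded when $z,w$ range over sets with disjoint closures in $\overline M$. Hence
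$$K_\lambda(z,\xi)\asymp g_\lambda(z,o)\tag{7}$$
when $z,\xi$ range over such sets.

## 3. A second-order Li–Yau inequality

**Lemma 1.** *Let $v(t)=A+\partial_t\log p_t(y,z)$. Then $t^4v/(1+v)$ is nondecreasing on $[8,\infty)$.*

*Proof.* Put $f(t)=e^{At}p_t(y,z)$, so that $v=f'/f\ge0$. By (1), the operator $(A-\Delta)e^{s(A-\Delta)}$ has a nonnegative kernel for $s\ge1$. Its $j$-th power at $s=t/j$ is $\partial_t^je^{t(A-\Delta)}$. Therefore $f^{(j)}(t)\ge0$ whenever $t\ge j$.

Fix $t\ge8$ and $n=\lfloor t/2\rfloor$. Taylor's formula
$$f(t)=\sum_{j<n}\frac{f^{(j)}(n)}{j!}(t-n)^j+\int_n^t\frac{f^{(n)}(s)}{(n-1)!}(t-s)^{n-1}ds$$
has nonnegative coefficients. Since $n\ge4$, it can be differentiated twice in $t$, with $n$ fixed, without boundary terms. Each function $q=(t-n)^j$ or $q=(t-s)^{n-1}$ satisfies
$$q''+\frac{q'}{t-n}\ge\frac{n-2}{n-1}\,\frac{q'^2}{q}.$$
By Cauchy–Schwarz, so does $f$. Thus
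$$v'\ge-\frac{v^2}{n-1}-\frac v{t-n}\ge-\frac{4v(1+v)}t,$$
which is the claim. ∎

**Lemma 2.** *Suppose $T_n\to\infty$ and $F_n(\tau)=T_n^{-1}\log p_{\tau T_n}(z_n,w_n)$ converges pointwise on $(0,\infty)$ to a finite concave function $F$. Then $F\in C^1$, and $F_n\to F$ and $F_n'\to F'$ locally uniformly.*

*Proof.* On compact intervals, $F_n+A\tau$ is nondecreasing for large $n$. Since $F$ is continuous, $F_n\to F$ locally uniformly.

Put $\psi(v)=v/(1+v)$ and let $\tau_n\to\tau$. Lemma 1 and the mean value theorem on $[\tau_n,\tau+h]$ give
$$\limsup\psi(A+F_n'(\tau_n))\le(1+h/\tau)^4\,\psi\Big(A+\frac{F(\tau+h)-F(\tau)}h\Big).$$
Letting $h\downarrow0$ yields $\limsup F_n'(\tau_n)\le F_+'(\tau)$. The interval $[\tau-h,\tau_n]$ similarly yields $\liminf F_n'(\tau_n)\ge F_-'(\tau)$. Concavity gives $F_+'\le F_-'$, so all four numbers coincide. ∎

## 4. The exponential rate is concave

**Proposition 3.** *On a hyperbolic factor, let $(T_n,w_n)$ be admissible. Along a subsequence, $T_n^{-1}\log g_\lambda(o,w_n)$ converges locally uniformly in $\lambda<b$ to a function $\Phi(\lambda)$, and for all $\tau>0$*
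$$T_n^{-1}\log p_{\tau T_n}(o,w_n)\to F(\tau):=\inf_{\lambda<b}\big(\Phi(\lambda)-\lambda\tau\big).$$
*The function $F$ is finite, concave and $C^1$. Every minimizing sequence for this infimum converges to $-F'(\tau)$.*

*Proof.* The functions $\lambda\mapsto T_n^{-1}\log g_\lambda(o,w_n)$ are convex and, by (4), locally uniformly bounded. This gives the subsequence. The second inequality in (4) shows that the upper limit is at most $F(\tau)$. Then (3) shows that $F$ is finite.

For the lower bound we cut a geodesic into pieces and allot time to each, as in the Shapley–Folkman lemma. Write $t=\tau T_n$ and $w=w_n$, and choose $D\ge1$ with $d(o,w)\le Dt$. Fix $J=[\lambda_-,\lambda_+]$, where $b-1<\lambda_+<b$ and $\lambda_-\le-1$ will be chosen depending only on $D$. Fix $L\ge8D$.

Divide a minimizing geodesic from $o$ to $w$ into $q\le Dt/L+1$ pieces $[y_{i-1},y_i]$ of length at most $L$. By (3) and (4) there is $W=C_JL\ge L$ such that, for $\lambda\in J$, the times in $[1,W]$ contribute at least half of $g_\lambda(y_{i-1},y_i)$. Hence
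$$\max_{1\le s\le W}e^{\lambda s}p_s(y_{i-1},y_i)\ge g_\lambda(y_{i-1},y_i)/2W.\tag{8}$$
Let $E_i(\lambda)$ be the set of maximum points, and let $E(\lambda)=E_1(\lambda)+\dots+E_q(\lambda)$. The graph of $E$ over $J$ is compact. Changing one summand at a time shows that the gaps in $E(\lambda)$ have length at most $W$.

*Choice of $\lambda_-$.* Put $a=L/4D\in[2,W]$. Let $\lambda<0$ and $s\in E_i(\lambda)$. Comparing the values at $s$ and $a$ by (3) gives
$$|\lambda|(s-a)\le C+Aa+L^2/a\le C_Da,$$
with $C_D\ge1$. Take $\lambda_-=-C_D$. Then, for large $n$,
$$\max E(\lambda_-)\le2aq\le t/2+2a\le t':=t-2q-1.$$

*Choice of times.* Let $\lambda$ be the largest point of $J$ with $\min E(\lambda)\le t'$. If $\lambda<\lambda_+$, compactness of the graph gives $\max E(\lambda)\ge t'$, so $E(\lambda)$ meets $[t'-W,t']$. We can therefore choose $s_i\in E_i(\lambda)$ such that
$$s_0:=t-2q-\sum_{i=1}^qs_i\ge1,$$
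and either $s_0\le W+1$ or $\lambda=\lambda_+$. Since $s^{-1}\log p_s(o,o)\to-b$, in both cases
$$\log p_{s_0}(o,o)+\lambda s_0\ge-2(b-\lambda_+)t-C_{J,L}.\tag{9}$$

*Chaining.* The semigroup identity restricted to a unit ball, together with (2), gives
$$p_{s+s'+2}(y,y'')\ge c\,p_s(y,y')\,p_{s'}(y',y'')\qquad(s,s'\ge1).$$
Hence $p_t(o,w)\ge c^qp_{s_0}(o,o)\prod_ip_{s_i}(y_{i-1},y_i)$. Now (8), (6) and (9) give
$$\log p_t(o,w)\ge\log g_\lambda(o,w)-\lambda t-C_Jq\log L-2(b-\lambda_+)t-C_{J,L}.$$
Divide by $T_n$. Let $n\to\infty$, then $L\to\infty$, then $\lambda_+\uparrow b$. This proves the lower bound.

As an infimum of affine functions $F$ is concave, so it is $C^1$ by Lemma 2. If $(\lambda_i)$ is minimizing at $\tau$, then $F(\tau+h)-F(\tau)\le-\lambda_ih+o(1)$ as $i\to\infty$, for either sign of $h$. Hence $\lambda_i\to-F'(\tau)$. ∎

## 5. Proof of Theorem A

It suffices to argue along subsequences. Apply Proposition 3 with $T_n=t_n$. By Lemma 2,
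$$\ell(t_n,w_n)\to\lambda:=-F'(1)\le b.$$
If $d(o,w_n)=o(t_n)$, then $\Phi=0$ by (4), and $\lambda=b$. This proves part 1.

Write $u_n=u_{t_n,w_n}$. The heat equation reads $\Delta u_n=V_nu_n$, where $V_n(z)=-\partial_t\log p_t(z,w_n)|_{t=t_n}$. Suppose $d(o,z_n)=o(t_n)$. Then (2), with $s=1+d(o,z_n)$, shows that replacing $o$ by $z_n$ does not change the limit $F$. Lemma 2 and (1) therefore give, for any radii $R_n=o(t_n)$,
$$V_n\to\lambda\ \text{ uniformly},\qquad|\nabla\log u_n|\le C\qquad\text{on }B(o,3R_n).\tag{10}$$
This proves part 2.

For part 3, note that $\xi\in\partial M$ by part 1. Let $h$ be a limit of the $u_n$. Since $\lambda<b$, Proposition 3 gives $F(1)=\Phi(\lambda)-\lambda$. By (4) there are $\eta_n\ge1$, with $\eta_n=o(t_n)$, such that
$$u_n(z)\le e^{\eta_n}\,g_\lambda(z,w_n)/g_\lambda(o,w_n)\qquad(z\in M).\tag{11}$$
Take $R_n=\sqrt{\eta_nt_n}$. Fix $\lambda'\in(\lambda,b)$, and put $\Psi=K_{\lambda'}(\cdot,\xi)$ and $\rho_n=u_n/\Psi$.

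The elliptic gradient estimate gives $|\nabla\log\Psi|\le C$. So, by (10), $\log\rho_n$ is uniformly Lipschitz on $B(o,R_n+1)$. On this ball, for large $n$,
$$\mathcal M\rho_n:=-\Delta\rho_n+2\langle\nabla\log\Psi,\nabla\rho_n\rangle=(\lambda'-V_n)\rho_n\ge\delta\rho_n,\qquad\delta=\tfrac12(\lambda'-\lambda).$$

*Step 1: paths of ascent are quasi-geodesics.* Fix $r_0<1$ below half the injectivity radius. For a small $\varepsilon>0$ independent of $y$, the function $\beta=1+\varepsilon\,d(y,\cdot)^2$ satisfies $\mathcal M\beta\le\delta\beta$ on $B(y,r_0)$. By the maximum principle, each $y\in B(o,R_n)$ has a point $y'$ with
$$d(y,y')=r_0,\qquad\rho_n(y')\ge(1+\varepsilon r_0^2)\rho_n(y).$$

Fix $z\in M$ and iterate from $z_0=z$. Since $\rho_n$ is bounded on the ball, the path $(z_i)$ eventually leaves $B(o,R_n)$. Stop at its first point $e_n$ outside. The Lipschitz bound gives
$$c|i-j|\le|\log\rho_n(z_i)-\log\rho_n(z_j)|\le C\,d(z_i,z_j)\le C|i-j|.$$
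So the path is a quasi-geodesic with constants independent of $n$ and $z$. By the Morse lemma, some $z_i$ lies within $(z|e_n)_o+C$ of $o$. Since $\rho_n(o)=1$,
$$\rho_n(z)\le\rho_n(z_i)\le Ce^{C(z|e_n)_o}.\tag{12}$$

*Step 2: $e_n\to\xi$.* Otherwise a subsequence avoids a neighbourhood of $\xi$. Along it, (11), (6), (7) and (5) give
$$\rho_n(e_n)\le Ce^{\eta_n}\frac{g_\lambda(e_n,o)}{g_{\lambda'}(e_n,o)}\le Ce^{\eta_n-cR_n}\to0.$$
This contradicts $\rho_n(e_n)\ge\rho_n(z)\to h(z)/\Psi(z)>0$.

*Step 3: identification of $h$.* By Step 2, (12) and (7), for every neighbourhood $U$ of $\xi$,
$$h\le C_U\,g_{\lambda'}(\cdot,o)\qquad\text{on }M\setminus U.$$
Write $h=\int K_\lambda(\cdot,\zeta)\,d\omega(\zeta)$. Let $Z\subset\partial M\setminus\{\xi\}$ be compact, and let $h_Z$ be the integral over $Z$. Choose $U$ with closure disjoint from $Z$.

Outside $U$ we have $h_Z\le h\le Cg_{\lambda'}(\cdot,o)$. On $U$ we have $h_Z\le Cg_\lambda(\cdot,o)$ by (7). Thus $h_Z$ is an $L^2$ solution of $\Delta h_Z=\lambda h_Z$. Since $\lambda<b$, it vanishes. Hence $\omega$ is carried by $\xi$, and $h(o)=1$ gives $h=K_\lambda(\cdot,\xi)$. ∎

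## 6. Proof of Theorem B

Let $P_t=\prod_jp_t^j$ be the heat kernel of $X$, which satisfies (3). Suppose $T_n=d(o,w_n)\to\infty$. Define probability measures
$$d\pi_n(t)=e^{\mu t}P_t(o,w_n)\,dt/G_\mu(o,w_n).$$
Then
$$\frac{G_\mu(z,w_n)}{G_\mu(o,w_n)}=\int_0^\infty\prod_ju^j_{t,w_{n,j}}(z_j)\,d\pi_n(t).\tag{13}$$

By (3), $e^{\mu t}P_t(o,w_n)\ge e^{-CT_n}$ for $T_n\le t\le T_n+1$. For $t\le\varepsilon T_n$ and $z$ in a compact set, (3) gives $e^{\mu t}P_t(z,w_n)\le e^{-T_n/8\varepsilon}$ for large $n$. So for a small fixed $\varepsilon$, the times $t\le\varepsilon T_n$ contribute $o(1)$ to (13).

Every choice of $t_n\ge\varepsilon T_n$ makes each $(t_n,w_{n,j})$ admissible. Hence the bounds in Theorem A hold uniformly for $t\ge\varepsilon T_n$.

**Claim.** *Along a subsequence, $\lambda(w_n)$ converges to some $\lambda$, and $\ell_j(t,w_{n,j})\to\lambda_j$ in $\pi_n$-probability for each $j$.*

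Suppose first that $\mu<b_X$. Pass to a subsequence on which Proposition 3 gives limits $F_j$ in all factors. Put $\Theta(\tau)=\mu\tau+\sum F_j(\tau)$. By (3), this concave function tends to $-\infty$ at $0$ and at $\infty$. Its maximum set $J$ is therefore a compact interval.

On $J$ the nonincreasing functions $F_j'$ have the constant sum $-\mu$. So each is constant there, say equal to $-\lambda_j$.

Since $e^{\mu t}P_t\le Ce^{-(b_X-\mu)t}$ for $t\ge1$, the times $t\ge T_n/\varepsilon$ are also negligible when $\varepsilon$ is small. On $[\varepsilon,1/\varepsilon]$ the convergence to $\Theta$ is uniform. Hence the distance from $t/T_n$ to $J$ tends to zero, both in $\pi_n$-probability and at $t=t(w_n)$. Lemma 2 now proves the claim.

Suppose next that $\mu=b_X$. Integrating the derivative of $e^{\mu t}P_t$ gives
$$\int_{\varepsilon T_n}^\infty\sum_j\big(b_j-\ell_j(t,w_{n,j})\big)\,d\pi_n(t)=-\frac{e^{\mu\varepsilon T_n}P_{\varepsilon T_n}(o,w_n)}{G_\mu(o,w_n)}\le0.$$
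There is no term at infinity because $e^{\mu t}P_t$ and its derivative are integrable. By Theorem A, each summand is at least $-o(1)$, uniformly. Hence each tends to zero in $L^1(\pi_n)$ on this range. This proves the claim.

After passing to a further subsequence, $w_n\to\xi$ in $\overline X$. Theorem A shows that $(\lambda,\xi)\in\mathcal D_\mu$.

Choose sets $\Omega_n\subset[\varepsilon T_n,\infty)$ with $\pi_n(\Omega_n)\to1$ on which $\ell_j\to\lambda_j$ uniformly. Up to $o(1)$, we may restrict (13) to $\Omega_n$. By Theorem A, uniformly for $t\in\Omega_n$,
$$u^j_{t,w_{n,j}}\to K_{\lambda_j}(\cdot,\xi_j)\ \ (j\in I),\qquad(\Delta_j-b_j)u^j_{t,w_{n,j}}\to0\ \ (j\notin I).$$
This gives the asserted form of the limits.

It remains to reach a given $(\lambda,\xi)\in\mathcal D_\mu$. This is trivial if $\mu=b_X$, so let $\mu<b_X$.

For $j\notin I$, choose $w_{n,j}\to\xi_j$ with $d(o_j,w_{n,j})=o(n)$. Then $\ell_j(n,w_{n,j})\to b_j$.

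For $j\in I$, let $\gamma$ be a geodesic ray from $o_j$ to $\xi_j$. By (3), any limit $F$ associated with $(n,\gamma(an))$ satisfies
$$9F'(1)\ge F(10)-F(1)\ge a^2/10-10A.$$
So for a large fixed $a$ and all large $n$,
$$\ell_j(n,\gamma(an))<\lambda_j<\ell_j(n,o_j).$$
By continuity we can choose $w_{n,j}\in\gamma([0,an])$ with $\ell_j(n,w_{n,j})=\lambda_j$. Theorem A(1) forces $d(o_j,w_{n,j})\ge cn$, so $w_{n,j}\to\xi_j$.

Since $I\neq\emptyset$, we have $T_n\asymp n$. Consider any subsequence on which the $F_j$ exist and $n/T_n\to\tau$. Lemma 2 gives $F_j'(\tau)=-\lambda_j$, so $\Theta'(\tau)=0$ and $\tau\in J$. Hence $\lambda(w_n)\to\lambda$. ∎

## 7. Asymptotically hyperbolic factors

We use the following results for an AH manifold.

* **(M1)** The spectrum of $\mathcal L$ consists of $[0,\infty)$ and finitely many negative eigenvalues of finite multiplicity. There is no eigenvalue in $[0,\infty)$ [MM, Ma, B].
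* **(M2)** The family $x^{-k/2-\sigma}R(\sigma):\dot C^\infty(\overline M)\to C^\infty(\overline M)$ is meromorphic near $\{\operatorname{Re}\sigma\ge0\}$. Its poles in this half-plane are possibly $0$, and the $\sigma>0$ for which $-\sigma^2$ is an eigenvalue. The corresponding eigenfunctions lie in $x^{k/2+\sigma}C^\infty(\overline M)$. The kernel $(x(z)x(w))^{-k/2-\sigma}R(\sigma;z,w)$ is meromorphic in the same region, with values in $C^\infty(\overline M{}^2\setminus\mathrm{diag})$. See [MM, Thm 7.1] and [GZ, Prop. 3.1].
* **(M3)** A solution of $\mathcal Lu=0$ near $\partial M$ that vanishes to infinite order at $\partial M$ is zero near $\partial M$ [Ma].

If $M$ has an eigenvalue, then $b$ is an eigenvalue and $M$ is critical. Otherwise $b=k^2/4$, and the kernel of $R(\sigma)$ increases to $G_b$ as $\sigma\downarrow0$. So $M$ is then subcritical exactly when $0$ is not a pole.

In this section $f$ denotes a nonzero nonnegative function in $C_c^\infty(M)$. Put $a_f(\sigma,\cdot)=x^{-k/2-\sigma}R(\sigma)f$.

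**Lemma 4.** *We have $a_f(\sigma,\cdot)>0$ on $\overline M$ for $\sigma>\kappa$, and also for $\sigma=0$ if $M$ is subcritical. Along admissible sequences,*
$$\ell(t,w)=k^2/4-\max\big(\kappa,\ r(w)/2t\big)^2+o(1).\tag{14}$$

*Proof.* Positivity in the interior is clear. Put $\zeta=k/2+\sigma$ and $\beta=x^\zeta+x^{\zeta+1/2}$. Then
$$(\mathcal L+\sigma^2)\beta=-(\sigma+\tfrac14)x^{\zeta+1/2}+O(x^{\zeta+1})\le0$$
on a collar $\{x\le x_0\}$, uniformly for bounded $\sigma\ge0$.

Let $\sigma>\kappa$, and choose $c>0$ with $c\beta\le R(\sigma)f$ on $\{x=x_0\}$. The function $(c\beta-R(\sigma)f)_+$ on the collar, extended by zero, is an $H^1$ subsolution. It vanishes because $\mathcal L+\sigma^2$ is coercive. So $a_f\ge c$ on the collar. In the subcritical case $c$ can be kept fixed as $\sigma\downarrow0$, since $R(\sigma)f$ increases.

It follows that $g_\lambda(o,w)\asymp R(\sigma)f(w)\asymp e^{-(k/2+\sigma)r(w)}$ for $\lambda=k^2/4-\sigma^2<b$. If $r(w_n)/t_n\to a$, Proposition 3 gives
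$$F(1)=\inf_{\sigma>\kappa}\big(\sigma^2-a\sigma\big)-ak/2-k^2/4.$$
Minimizing sequences converge to $\sigma=\max(\kappa,a/2)$. This proves (14). ∎

Suppose now that $M$ is subcritical. Put
$$S=-\partial_\sigma R(\sigma)|_{\sigma=0},\qquad P(z,y)=\lim_{w\to y}x(w)^{-k/2}G_b(z,w)\quad(y\in\partial M).$$
Define $s_w=S(\cdot,w)/S(o,w)$ for $w\in M$, and $s_y=P(\cdot,y)/P(o,y)$ for $y\in\partial M$. The next proof shows that the denominators are positive.

**Proposition 5.** *Let $M$ be subcritical and AH. If $(t_n,w_n)$ is admissible, $\ell(t_n,w_n)\to b$ and $w_n\to\xi\in\overline M$, then $u_{t_n,w_n}\to s_\xi$.*

*Proof.* By (14), $v:=r(w)/2t\to0$ along the sequence. Laplace inversion on the line $\sigma=v+i\eta$ gives
$$e^{-t\mathcal L}f(w)=\frac1\pi\int_{\mathbb R}e^{t\sigma^2}\sigma R(\sigma)f(w)\,d\eta.$$
Choose $\delta>0$ so that $a_f$ is holomorphic for $|\sigma|<2\delta$.

For $|\eta|\ge\delta$ we have $\|R(\sigma)\|\le1/(2v|\eta|)\le t/\delta$. Commuting with powers of $\Delta$ and using the Sobolev embedding gives $\|R(\sigma)f\|_\infty\le Ct$. This part of the integral is therefore $O(e^{-\delta^2t/4})$.

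Put $q(\sigma)=\sigma a_f(\sigma,w)$. By Taylor expansion, the remaining part is
$$\frac{x^{k/2}e^{-r^2/4t}}{\pi}\int_{-\delta}^\delta e^{-t\eta^2}q(v+i\eta)\,d\eta=\frac{x^{k/2}e^{-r^2/4t}}{\sqrt{\pi t}}\Big(q(v)-\frac{q''(v)}{4t}+O(t^{-2})\Big).$$
Since $r\ge1$, the bracket equals $(2t)^{-1}\big(ra_f(0,w)-\partial_\sigma a_f(0,w)+O(rv)\big)$. The prefactor is $e^{-o(t)}$, so the part $|\eta|\ge\delta$ is negligible. We obtain
$$e^{-t\mathcal L}f(w)=\frac{r\,x^{k/2}e^{-r^2/4t}}{2\sqrt\pi\,t^{3/2}}\big(\widehat Sf(w)+o(1)\big),\qquad\widehat Sf:=\frac{Sf}{r\,x^{k/2}}=a_f(0,\cdot)-\frac{\partial_\sigma a_f(0,\cdot)}r.\tag{15}$$

The function $\widehat Sf$ is continuous on $\overline M$, and positive on $\partial M$ by Lemma 4. Applying (15) with $w$ fixed gives $Sf\ge0$. Differentiating $(\mathcal L+\sigma^2)R(\sigma)f=f$ gives $\mathcal LSf=0$. By the strong maximum principle, $\widehat Sf>0$ on $\overline M$.

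Consequently any limit $h$ of $u_{t_n,w_n}$ satisfies
$$\frac{\int hf}{\int hf'}=\frac{\widehat Sf(\xi)}{\widehat Sf'(\xi)}$$
for all such $f,f'$. So $h$ is a positive multiple of $S(\cdot,\xi)$ or of $P(\cdot,\xi)$, and $h=s_\xi$. ∎

The next proposition answers the question left open in [MV].

**Proposition 6.** *On a subcritical AH manifold, the map $\xi\mapsto s_\xi$ is injective on $\overline M$.*

*Proof.* We first treat interior points. Apply Green's formula to $Sf$ and $R(0)f'$ on $\{x\ge\varepsilon\}$. By the expression for $Sf$ in (15), their Wronskian on $\{x=\varepsilon\}$ is $x^k\big(a_f(0,\cdot)a_{f'}(0,\cdot)+O(xr)\big)$. Letting $\varepsilon\to0$ gives
$$\int_M(Sf)f'=\int_{\partial M}a_f(0,y)\,a_{f'}(0,y)\,dy,$$
where $dy$ is induced by $\bar g$. In terms of kernels,
$$S(z,w)=\int_{\partial M}P(z,y)P(w,y)\,dy.$$

Suppose $S(\cdot,w)=cS(\cdot,w')$ with $w\ne w'$. Evaluating at $w$ and $w'$ gives
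$$\int_{\partial M}\big(P(w,y)-cP(w',y)\big)^2dy=0.$$
Hence $U=G_b(w,\cdot)-cG_b(w',\cdot)$ lies in $x^{k/2+1}C^\infty$ near $\partial M$, and $\mathcal LU=0$ there. For smooth $a$ and $j\ge1$,
$$\mathcal L(x^{k/2+j}a)=-j^2x^{k/2+j}a+O(x^{k/2+j+1}).$$
By induction, $U$ vanishes to infinite order at $\partial M$. By (M3) and interior unique continuation, $U=0$ on the connected set $M\setminus\{w,w'\}$. This contradicts the singularity of $U$ at $w$.

We separate the remaining points by their growth. For $w\in M$, Harnack's inequality gives $s_w\asymp Sf\asymp rx^{k/2}$. So $x^{-k/2}s_w$ is unbounded near every boundary point.

For $y\in\partial M$, (M2) shows that $x^{-k/2}s_y$ is bounded outside each neighbourhood of $y$. It is not bounded on all of $M$. Otherwise Lemma 4 would give $s_y\le CR(0)f$, whereas a Green potential dominates no positive solution. So $y$ is the only boundary point near which $x^{-k/2}s_y$ is unbounded. ∎

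**Proof of Theorem C.** Return to (13), restricted to $\Omega_n$. For $j\notin I$, the functions $u^j_{t,w_{n,j}}$ converge to $h_j$ uniformly for $t\in\Omega_n$. For a critical factor this follows from Theorem A(2) and the uniqueness of $\phi_j$. For a subcritical AH factor it is Proposition 5. This proves the convergence statement.

By Theorem B, the map $(\lambda,\xi)\mapsto\bigotimes h_j$ sends $\mathcal D_\mu$ onto the Martin boundary. It is continuous by a diagonal argument: every point of $\mathcal D_\mu$ is a limit of points of $X$, and the Martin kernels converge along every such sequence.

The product $\bigotimes h_j$ determines each $h_j$, and hence each eigenvalue $\lambda_j$. By Ancona's theorem and Proposition 6, it determines $\xi_j$ except when $M_j$ is critical and $\lambda_j=b_j$. Finally, a continuous surjection from a compact space onto a Hausdorff space is a quotient map. ∎

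**Proof of the Corollary.** Let $\mu<b_X$. The boundary of $\widetilde X$ consists of the pairs $(\xi,\theta)$ with all $\theta_j\ge0$, and $\xi_j\in\partial M_j$ whenever $\theta_j>0$.

Suppose $w_n\to(\xi,\theta)$. By §6, $t(w_n)\asymp|r(w_n)|$. So by (14), every limit point of $\lambda(w_n)$ has the form
$$\lambda_j=k_j^2/4-\max(\kappa_j,c\,\theta_j)^2,\qquad c>0.$$
The condition $\sum\lambda_j=\mu<b_X$ determines $c$ uniquely. Thus $\lambda(w_n)$ converges, and Theorem C gives the continuous surjection.

If all factors are subcritical, then $\lambda_j=b_j-(b_X-\mu)\theta_j^2$. This determines $\theta$, so the map is injective. If $M_j$ is critical, the map forgets $\xi_j$ where $\theta_j=0$. The remaining statements are read off from the quotient in Theorem C. ∎

## 8. Proof of Theorem D

We show that the low-energy part of the resolvent is a Euclidean resolvent in the variables $r_j$, and that the high-energy part lies in $\mathcal S(X)$.

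Put $E=\mu-\sum k_j^2/4$, and define $\Lambda>0$ by $\Lambda^2=|E|+\sum(\kappa_j^2+1)+2$. Choose an even $\chi\in C_c^\infty(-2\Lambda,2\Lambda)$ equal to $1$ on $[-\Lambda,\Lambda]$.

Consider one factor. By (M1), $\sigma^2R(\sigma)\to0$ strongly as $\sigma\downarrow0$. So the pole at $0$ is at most simple, and $\mathcal B(\sigma)$ is holomorphic near the whole imaginary axis.

Write $1=\Pi+Q+Z$, where $\Pi$ projects onto the eigenfunctions and $Q=\chi(\sqrt{\mathcal L})\mathbf 1_{[0,\infty)}(\mathcal L)$. For continuous $\varphi$, Stone's formula gives
$$\varphi(\mathcal L)Qf=\frac{x^{k/2}}\pi\int_{\mathbb R}e^{-i\eta r}\varphi(\eta^2)\chi(\eta)\,\mathcal B(i\eta)f\,d\eta.\tag{16}$$

**Lemma 7.** *Let $\|\cdot\|_*$ be one of the defining seminorms of $\mathcal S(M)$. Uniformly for $t\ge0$ and $f$ in a bounded subset of $\dot C^\infty(\overline M)$,*
$$\|e^{-t\mathcal L}\Pi f\|_*+\|e^{-t\mathcal L}Qf\|_*\le Ce^{(\kappa^2+1)t},\qquad\|e^{-t\mathcal L}Zf\|_*\le Ce^{-(\Lambda^2-1)t}.$$

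*Proof.* The eigenfunctions lie in $\mathcal S(M)$ by (M2), which gives the bound for $\Pi$. Integration by parts in (16) bounds the $Q$ term by a polynomial in $t$.

For $Z$, note that a vector field tangent to $\partial M$ has $g$-length $O(x^{-1})$. By local elliptic estimates there are therefore integers $m,l$ with
$$\|u\|_*\le C\sum_{i\le l}\|x^{-m}\mathcal L^iu\|_{L^2}.$$
Finite propagation speed and a decomposition into unit annuli about $o$ show that $\cos(s\sqrt{\mathcal L})$ has norm at most $C(1+|s|)e^{(m+\kappa)|s|}$ on $x^mL^2$. Now use the formulas
$$e^{-t\mathcal L}=\int_{\mathbb R}\frac{e^{-s^2/4t}}{\sqrt{4\pi t}}\cos(s\sqrt{\mathcal L})\,ds,\qquad\sigma R(\sigma)=\int_0^\infty e^{-\sigma s}\cos(s\sqrt{\mathcal L})\,ds.$$
The first shows that $\|e^{-t\mathcal L}f\|_*\le C$ for $t\le1$. Since $Z=1-\Pi-Q$, this settles the case $t\le1$. The second shows that $\|\sigma R(\sigma)f\|_*\le C$ on the line $\operatorname{Re}\sigma=m':=m+\kappa+1$.

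Let $t\ge1$, and start from
$$e^{-t\mathcal L}f=\frac1{\pi i}\int_{\operatorname{Re}\sigma=m'}e^{t\sigma^2}\sigma R(\sigma)f\,d\sigma.$$
Put $\Lambda'=m'+2\Lambda$, and push the part $|\operatorname{Im}\sigma|\le\Lambda'$ of the contour to the imaginary axis. The residues give $e^{-t\mathcal L}\Pi f$. Subtracting (16) leaves
$$e^{-t\mathcal L}Zf=\frac1{\pi i}\int_\Gamma\big(1-\chi(\operatorname{Im}\sigma)\big)e^{t\sigma^2}\sigma R(\sigma)f\,d\sigma.$$
Here $\Gamma$ consists of the polygonal path $i\Lambda\to i\Lambda'\to m'+i\Lambda'\to m'+i\infty$ and its reflection in the real axis, oriented upward. On $\Gamma$ we have $\operatorname{Re}\sigma^2\le-\Lambda^2$.

The infinite rays contribute $O(e^{-\Lambda^2t})$ to the seminorm. On the bounded parts, write $\sigma R(\sigma)f=x^{k/2}e^{-\sigma r}\mathcal B(\sigma)f$. Derivatives tangent to $\partial M$ preserve this form. Each integration by parts in $\sigma$ gains $r^{-1}$ and costs a factor $O(t)$. The boundary terms vanish at $\pm i\Lambda$, cancel at $\pm i\Lambda'$, and carry the factor $x^{m'}$ at $m'\pm i\Lambda'$. These parts therefore contribute $O(t^Ce^{-\Lambda^2t})$. ∎

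The space $\dot C^\infty(\overline X)$ is the completed projective tensor product of the nuclear Fréchet spaces $\dot C^\infty(\overline M_j)$. Hence $f=\sum_ic_i\bigotimes_jf_{ij}$, with $\sum|c_i|<\infty$ and the $f_{ij}$ bounded [T, Thm 45.1]. So (16) and Lemma 7 can be applied factor by factor.

Insert $1=\bigotimes_j(\Pi_j+Q_j+Z_j)$ and expand. A term $\bigotimes Y_j$ containing at least one $Z_j$ contributes to $(\Delta-\mu+i\varepsilon)^{-1}f$ the function
$$\int_0^\infty e^{t(E-i\varepsilon)}\Big(\bigotimes_je^{-t\mathcal L_j}Y_j\Big)f\,dt.$$
By Lemma 7 and the choice of $\Lambda$, the integrand is $O(e^{-t})$ in every seminorm of $\mathcal S(X)$. So this term converges in $\mathcal S(X)$ as $\varepsilon\downarrow0$.

The other terms split into channels, with $I$ the set of factors carrying $Q_j$. Put $n=|I|$. By (16), the channel $\alpha$ contributes
$$\frac{\phi_\alpha\,x_I^{k/2}}{\pi^n}\int_{\mathbb R^n}\frac{e^{-i\eta\cdot r_I}\,\psi(\eta,w_I)}{|\eta|^2-(\mu-e_\alpha)+i0}\,d\eta,\qquad\psi=\Big(\bigotimes_{j\in I}\chi(\eta_j)\mathcal B_j(i\eta_j)\Big)f_\alpha.$$
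The function $\psi$ is smooth and compactly supported on $\mathbb R^n\times\prod_{j\in I}\overline M_j$.

If $I=\emptyset$ or $e_\alpha>\mu$, the denominator does not vanish and the contribution lies in $\mathcal S(X)$.

Otherwise we use the far-field expansion of the Euclidean resolvent [Me, Ch. 1]. For $\psi\in C_c^\infty(\mathbb R^n)$, $\nu>0$ and $|r|\ge1$, it states that
$$\frac1{(2\pi)^n}\int\frac{e^{-i\eta\cdot r}\psi(\eta)}{|\eta|^2-\nu^2+i0}\,d\eta=\frac{e^{-i\nu|r|}}{|r|^{(n-1)/2}}\,a\Big(\frac1{|r|},\frac r{|r|}\Big).$$
Here $a\in C^\infty([0,1]\times S^{n-1})$ depends linearly and continuously on $\psi$, and
$$a(0,\theta)=\frac1{2i\nu}\Big(\frac{i\nu}{2\pi}\Big)^{(n-1)/2}\psi(\nu\theta).$$
Apply this with $w_I$ as a smooth parameter. Since $\nu_\alpha\le\Lambda$, we have $\chi(\nu_\alpha\theta_j)=1$. This gives both the expansion and its leading coefficient. ∎
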